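\documentclass[aps]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\W}{\mathcal{W}}\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\Zr}{Z^{\rm rem}}
\newcommand{\Er}{E_{\rm vac}^{\rm ren}}
\begin{document}
\title{On the vacuum energy of a plasma shell of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the electromagnetic vacuum energy of a plasma shell whose shape is any smooth closed surface, so that the polarizations do not separate. We derive an expansion of the heat trace which holds uniformly up to infinite plasma frequency $\Om$. It gives all heat kernel coefficients entering the renormalization and the first logarithmic term. The ultraviolet divergences are proportional to the area. The only other term growing with $\Om$ is a finite bending energy, which shifts both bending moduli by $-\Om/(15\pi^2)$. We prove that the renormalized energy tends to that of the ideal conductor of the same shape, with an error $O(\Om^{-1}\ln\Om)$, and we find its leading behavior for small $\Om$.
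\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the renormalization of the electromagnetic vacuum energy of a single thin shell. Two cases are well understood. The first is the ideal conductor of any smooth shape. There the divergences from the two sides cancel \cite{BD,BGH}, and for a sphere one obtains Boyer's energy \cite{Boyer}. The second is Barton's spherical plasma shell \cite{Barton}, which has a finite plasma frequency $\Om$. Its divergences do not cancel. Bordag and Khusnutdinov \cite{BK} showed that they can be absorbed into the classical energy of the breathing mode, in such a way that Boyer's value is recovered for $\Om\to\infty$. They asked whether this can be done for more general deformations. The sphere cannot decide the question, because on it all integrals quadratic in the curvature are constants.

Our aim is to answer it for the full Maxwell field and for every smooth closed surface, of any genus and with any number of components. We find the counterterms explicitly, prove the ideal conductor limit with an error bound, and obtain the opposite limit of small $\Om$. The results are Table~\ref{tab} and Eqs.~\eqref{main}, \eqref{ideal} and \eqref{small}.

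For a scalar field with a delta potential, the heat kernel coefficients are known on arbitrary surfaces \cite{BV}. For the plasma model they are known for the plane \cite{BPN} and the sphere \cite{BK}, and the later studies \cite{PMSB,BKi} also concern the sphere. The obstacle is that the TM problem is not elliptic and, on a general surface, mixes with the TE problem. The closest work is that of Vassilevich \cite{V}. He replaced the TM mode on a slightly curved sheet by a scalar model and found logarithmic divergences quadratic in the extrinsic curvature. We shall see that the Maxwell field has no such divergences.

Our main tool is a factorization of the Jost determinant into two factors, each of which is elliptic uniformly in $\Om$ with respect to a suitable weight. The reduction of resolvent traces to the surface follows the treatment of scalar delta interactions in \cite{BLL}. Fixing universal coefficients from special cases is a standard heat kernel method \cite{Gilkey}, and special geometries were used for the rigidities of membranes in \cite{DH}.

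We put $\hbar=c=1$. Conditions such as $\Om\ge1$ refer to an arbitrary fixed unit of length, and constants $C$ depend only on the surface.

\section{The plasma shell of arbitrary shape and its renormalization}\label{sec2}
Let $\Sigma\subset\mathbb R^3$ be a smooth compact embedded surface without boundary, with $N$ components and second fundamental form $L$. We need its area $|\Sigma|$ and the integrals
\be
\W=\int_\Sigma(\tr L)^2,\qquad \G=\int_\Sigma\det L .
\ee
For a sphere $\W=16\pi$ and $\G=4\pi$. We write $\ga_0$ for the restriction of a function to $\Sigma$, $\ga$ for the tangential part of the restriction of a vector field, and $d$ for the surface gradient. Thus $\ga\nabla=d\ga_0$. A star denotes the adjoint, so that $\ga^*j=j\delta_\Sigma$. The Sobolev spaces on $\Sigma$ are $\sH^r$, and $\sH^r_0$ is the subspace with zero mean on each component.

After elimination of the fluid, the modes of the vector potential in the temporal gauge obey
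\be
\curl\curl A+\Om\,\ga^*\ga A=\omega^2A .
\ee
On a sphere this gives the matching conditions of \cite{Barton,BK}. The left side is defined as the self-adjoint operator $H_\Om$ of the quadratic form
\be
\int_{\mathbb R^3}|\curl A|^2+\Om\int_\Sigma|\ga A|^2 .
\ee
The form is closed because $\ga$ maps $H(\curl)$ continuously into $\sH^{-1/2}$. The ideal conductor, $\Om=\infty$, is given by the first term with the constraint $\ga A=0$. For all $0<\Om\le\infty$ the zero modes are the gradients of functions which are constant on each component of $\Sigma$. Their orthogonal complement is the physical space
\be
\mathcal H=\{A\in L^2:\ \dv A=-\ga_0^*\sigma\ \text{ for some }\sigma\in\sH_0^{-1/2}\}.
\ee

Let $\Pi$ and $\Pi_T$ project on $\mathcal H$ and on the transverse fields, and let $g=(z-\Delta)^{-1}$. Here $z=\xi^2$, $\xi$ is the imaginary frequency, and always $|\arg z|\le3\pi/4$. With the empty space contribution subtracted, the spectral functions are
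\be
Z(z)=\Tr\left[(H_\Om+z)^{-3}\Pi-g^3\Pi_T\right]
\ee
and
\be
K(t)=\Tr\left[e^{-tH_\Om}\Pi-e^{t\Delta}\Pi_T\right]=\frac1{\pi i\,t^2}\int dz\,e^{tz}Z(z).
\label{K}
\ee
The contour runs upwards along the rays $\arg z=\pm3\pi/4$, joined by the arc $|z|=1/t$ across the positive axis. The existence of the traces is shown in the Appendix. The zeta regularized energy, formally $\frac12\mu^{2s}\sum\omega^{1-2s}$, is
\be
E_{\rm vac}(s)=\frac{\mu^{2s}}{\Gamma(s-\frac12)\Gamma(\frac72-s)}\int_0^\infty dz\,z^{5/2-s}Z(z).
\label{Es}
\ee
As usual for a continuous spectrum, the parts $z<1$ and $z>1$ are continued in $s$ separately. A pure power of $z$ then contributes zero.

As in \cite{BK}, the shell moves adiabatically and $\Om$ is kept fixed. In place of the potential of the breathing mode we take the Canham--Helfrich energy of a membrane \cite{Helfrich},
\be
E_{\rm class}=\alpha|\Sigma|+\frac\beta2\,\W+\beta_G\,\G ,
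\label{class}
\ee
with the tension $\alpha$ and the bending moduli $\beta$ and $\beta_G$. We require that a shape independent redefinition of these parameters remove the divergences from $E_{\rm class}+E_{\rm vac}(s)$. We also require that the remaining vacuum energy become that of the ideal conductor for $\Om\to\infty$. This is the normalization condition of \cite{BK}, now imposed on all shapes at once.

\section{The Jost determinant and the heat kernel coefficients for a general shell}
We use the notations $\ep=1/\Om$ and $q=\Om/2$, and the surface operators
\be
S=\ga_0g\ga_0^*,\qquad V=\ga g\ga^*,\qquad M=V+z^{-1}dSd^* .
\ee
The operator $M$ is the tangential part of the free Maxwell Green's function, and the formal determinant of $1+\Om M$ replaces the product of the Jost functions. On a plane, with momentum $k$ and $\kappa=\sqrt{k^2+z}$, the eigenvalues of $M$ are $1/(2\kappa)$ for TE and $\kappa/(2z)$ for TM. Their different orders in $k$ are the reason for the lack of ellipticity.

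We therefore introduce
\be
T=(\ep+V)^{-1},\qquad P=z+d^*TdS .
\ee
Formally, $\det(\ep+M)=\det(\ep+V)\det(P/z)$. The first factor describes a vector field in a delta potential. The second acts on the surface charge and contains the plasmons. Both have scalar leading symbols, so no separation of polarizations is needed.

In the Appendix we prove two statements. The first is the trace formula
\be
Z=\Tr U-\frac N{z^3},\qquad U=\tfrac12\pa_z^2(TV')\oplus\tfrac12\pa_z^2(P^{-1}P'),
\label{trace}
\ee
where a prime on an operator means $\pa_z$. It holds for $0<\Om\le\infty$. The last term accounts for the conservation of charge on each component. The second statement is the expansion
\be
\Tr U=\tfrac12\pa_z^3\left(|\Sigma|\,\varphi_0+\W\,\varphi_1+\G\,\varphi_2\right)+\Zr .
\label{exp}
\ee
The functions $\varphi_i(z,\Om)$ do not depend on $\Sigma$. The remainder is continuous at $\ep=0$ and obeys
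\be
|z^3\Zr|\le\frac C{1+|z|},\qquad |z^3\pa_\ep\Zr|\le\frac C{\sqrt{1+|z|}}\qquad(0<\ep\le1).
\label{rem}
\ee
These bounds are uniform in $\Om\ge1$, so they control both the ultraviolet behavior and the ideal conductor limit.

The $\varphi_i$ are defined up to polynomials of second degree in $z$, which we drop. This includes the divergent parts of the momentum integrals below. If $\Sigma$ is dilated by a large factor $R$ at fixed $z$ and $\Om$, then \eqref{rem} and scaling give $\Zr=O(R^{-2})$. Hence the $\varphi_i$ can be read off from a large cylinder and a large sphere. We shall use
\be
x=\frac\xi\kappa,\qquad r_E=\frac q{\kappa+q},\qquad r_M=\frac{q\kappa}{z+q\kappa},\qquad
F(k)=\ln\left[\Big(1+\frac q\kappa\Big)(z+q\kappa)\right],
\ee
and, with $y=q/\xi$,
\be
\ell=\ln(1+y),\qquad \cE_n=\int_0^1\frac{y\,x^n\,dx}{1+yx},\qquad \cM_n=\int_0^1\frac{y\,x^{n-1}dx}{x+y}\qquad(n=2,4).
\ee
The integration $\int_\xi^\infty d\kappa/\kappa$ turns $r_Ex^n$ into $\cE_n$, $r_Mx^n$ into $\cM_n$, $r_E$ into $\ell$, and $r_M$ into $-\ell-\ln z$.

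\subsection{The asymptotic expansion for the cylinder}
We close a cylinder of radius $R$ by making space periodic along its axis, with period $R$. The image terms in $g$ are exponentially small for large $R$, so the local expansion \eqref{exp} of $\Tr U$ applies unchanged. The modes have momentum $(m/R,p)=k(\cos\theta,\sin\theta)$. In the frame of the azimuthal and axial unit vectors,
\be
S=S_m\equiv R\,(I_mK_m)\big(R\sqrt{p^2+z}\big),\qquad V=\operatorname{diag}\left(\tfrac12(S_{m+1}+S_{m-1}),\,S_m\right).
\ee
With $\tau=(1-x^2)\cos^2\theta$, the uniform expansion of the Bessel functions \cite{AS} gives
\be
S_m=\frac1{2\kappa}\left[1+\frac{1-6\tau+5\tau^2}{8\kappa^2R^2}+\dots\right],\qquad
V_{11}=S_m+\frac1{2\kappa}\,\frac{3\tau-1}{2\kappa^2R^2}+\dots\,.
\ee
The omitted terms are of relative order $(\kappa R)^{-4}$. They are analytic in $z$, so the expansions may be differentiated.

For each mode the identity $P\det(\ep+V)=z\det(\ep+M)$ is exact. Expanding to first order around the plane, we find
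\be
\ln\left[z\det(1+\Om M)\right]=F(k)+\frac1{\kappa^2R^2}\left[\frac{1-6\tau+5\tau^2}8(r_E+r_M)
+\frac{3\tau-1}2\left(r_E\sin^2\theta+x^2r_M\cos^2\theta\right)\right]+\dots\,.
\label{cyl}
\ee
After three derivatives in $z$, Poisson summation replaces the mode sum by $|\Sigma|\int d^2k/(2\pi)^2$, with an error smaller than any power of $1/R$. The first term in \eqref{cyl} gives
\be
4\pi\varphi_0=\frac{(z-q^2)^2}{q^2}\,\ell+\left(\frac{z^2}{q^2}-z+\frac{q^2}2\right)\ln z-q\xi-\frac{\xi^3}q .
\label{phi0}
\ee
The average over $\theta$ of the square bracket on the right of \eqref{cyl} is
\be
\frac1{64}\left[r_E(-5-18x^2+15x^4)+r_M(-1+14x^2-21x^4)\right].
\ee
Since $(\tr L)^2=R^{-2}$ and $\det L=0$, it follows that
\be
128\pi\varphi_1=\ln z-4\ell-18\cE_2+15\cE_4+14\cM_2-21\cM_4 .
\label{phi1}
\ee

\subsection{The asymptotic expansion for the sphere}
For orbital momentum $l\ge1$, $z\det(1+\Om M)$ is the product of the Jost functions \cite{BK}
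\be
f_l^{\rm TE}=1+\frac\Om\xi\,s_l(\xi R)e_l(\xi R),\qquad f_l^{\rm TM}=z-\Om\xi\,s_l'(\xi R)e_l'(\xi R),
\ee
where $s_l$ and $e_l$ are the modified Riccati--Bessel functions. For $l=0$ there is no tangential field, and $P=z$ contributes $\ln z$. With $\nu=l+\frac12$ and $k=\nu/R$, the uniform expansion reads
\be
\ln\left(f_l^{\rm TE}f_l^{\rm TM}\right)=F(k)+\frac{r_E(5x^4-4x^2)-r_M(2-8x^2+7x^4)}{8\kappa^2R^2}+O\big((\kappa R)^{-4}\big).
\ee
The Euler--Maclaurin formula, with the term $l=0$ subtracted, gives
\be
\sum_{l\ge1}2\nu F(\nu/R)=4\pi R^2\varphi_0+\left(\tfrac1{12}-1\right)F(0)+O(R^{-2}),\qquad F(0)=\ln z+2\ell .
\ee
In the next term the sum can be replaced by an integral. The contributions of order $R^0$ add up to
\be
16\pi\varphi_1+4\pi\varphi_2=\tfrac7{12}\ln z-\tfrac43\ell-\cE_2+\tfrac54\cE_4+2\cM_2-\tfrac74\cM_4 .
\ee
Together with \eqref{phi1} this yields
\be
32\pi\varphi_2=\tfrac{11}3\ln z-\tfrac{20}3\ell+10\cE_2-5\cE_4+2\cM_2+7\cM_4 .
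\label{phi2}
\ee

\subsection{The heat kernel coefficients}
By \eqref{rem}, the remainder contributes $O(t)$ to \eqref{K}, uniformly in $\Om\ge1$. To this accuracy the heat trace is determined by \eqref{phi0}, \eqref{phi1} and \eqref{phi2} for all values of $\Om\sqrt t$.

For fixed $\Om$ and small $t$ we need small $y$. Then $\cE_n=y/(n+1)+O(y^2)$, $\cM_2=y+y^2\ln y+O(y^3)$ and $\cM_4=y/3+O(y^2)$. The terms linear in $y$ cancel both in $\varphi_1$ and in $\varphi_2$, and we get
\begin{align}
4\pi\varphi_0&=\left(\frac{z^2}{q^2}-z+\frac{q^2}2\right)\ln z-\frac83q\xi+\frac8{15}\frac{q^3}\xi+O(z^{-1}),\nn\\
128\pi\varphi_1&=\ln z-7q^2\,\frac{\ln z}z+O(z^{-1}),\qquad
32\pi\varphi_2=\frac{11}3\ln z-q^2\,\frac{\ln z}z+O(z^{-1}).
\end{align}
Through \eqref{K}, a term $z^{-p}$ in $\varphi_i$ becomes $-t^p/\Gamma(p)$. A term $z^n\ln z$ with $n=0,1,2$ becomes $(-1)^nn!\,t^{-n}$, and $z^{-1}\ln z$ becomes $t\ln t+O(t)$. Therefore
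\be
K(t)=\frac1{(4\pi t)^{3/2}}\left[\sum_{n=-1}^4a_{n/2}\,t^{n/2}-a'_{5/2}\,t^{5/2}\ln t+O(t^{5/2})\right]
\ee
with the coefficients shown in Table~\ref{tab}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline\hline
 & general shell & sphere\\ \hline
$a_{-1/2}$ & $16\sqrt\pi\,|\Sigma|/\Om^2$ & $64\pi^{3/2}R^2/\Om^2$\\ \hline
$a_0$ & $0$ & $0$\\ \hline
$a_{1/2}$ & $2\sqrt\pi\,|\Sigma|$ & $8\pi^{3/2}R^2$\\ \hline
$a_1$ & $-\frac43\Om|\Sigma|$ & $-\frac{16\pi}3\Om R^2$\\ \hline
$a_{3/2}$ & $\sqrt\pi\left(\frac14\Om^2|\Sigma|+\frac1{16}\W+\frac{11}{12}\G-8\pi N\right)$ & $\pi^{3/2}\left(\Om^2R^2-\frac{10}3\right)$\\ \hline
$a_2$ & $-\frac2{15}\Om^3|\Sigma|$ & $-\frac{8\pi}{15}\Om^3R^2$\\ \hline
$a'_{5/2}$ & $\frac{\sqrt\pi}{64}\Om^2\,(7\W+4\G)$ & $2\pi^{3/2}\Om^2$\\ \hline\hline
\end{tabular}
\caption{The heat kernel coefficients of the electromagnetic field for a plasma shell of arbitrary shape, and their values for a sphere of radius $R$.}\label{tab}
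\end{table}

For the sphere, $a_0,\dots,a_2$ are the sums of the TE and TM coefficients of \cite{BK}. The leading coefficient $a_{-1/2}$ is not listed there. It is due to the plasmons and agrees with the term found for the plane in \cite{BPN}. The coefficient $a_2$ contains no curvature, so the cancellation of the terms $\pm4\pi\Om$ between the two tables of \cite{BK} reflects a property of all shapes.

If instead we let $\Om\to\infty$ first, then $\varphi_0\to0$, $128\pi\varphi_1\to3\ln z$ and $32\pi\varphi_2\to7\ln z$. Hence
\be
K(t)\big|_{\Om=\infty}=\frac{3\W+28\G}{128\pi}-N+O(t).
\label{Kcond}
\ee
This agrees with the known coefficient for a conducting surface \cite{BD,BGH}, which checks $\varphi_1$ and $\varphi_2$ separately. It was noted in \cite{BKi} that $a_{3/2}$ does not tend to the conductor value. The uniform expansion \eqref{exp} describes the crossover between the two values, at $t\sim\Om^{-2}$.

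\section{The renormalized vacuum energy and its limits}
We insert \eqref{trace} and \eqref{exp} into \eqref{Es}. The term $N/z^3$ drops out. By \eqref{rem}, the contribution of the remainder is analytic for $|\Re s|<\frac12$. Its value at $s=0$ is the absolutely convergent integral
\be
\Er=-\frac4{15\pi}\int_0^\infty dz\,z^{5/2}\,\Zr(z).
\label{Eren}
\ee

In the local part, the powers and the terms $z^n\ln z$ give pure powers after differentiation and drop out too. Each of the other terms $\varphi$ has a strip of convergence in $s$. There, three partial integrations bring its contribution into the form
\be
\mu^{2s}\,\frac{a\cos\pi s}{2\pi}\int_0^\infty d\xi\,\xi^{a-1}\varphi,\qquad a=1-2s .
\ee
For $0<\Re a<1$ we have
\be
\int_0^\infty d\xi\,\xi^{a-1}\{\ell,\ \cE_n,\ \cM_n\}=\frac{\pi q^a}{\sin\pi a}\left\{\frac1a,\ \frac1{n+a},\ \frac1{n-a}\right\},
\ee
and the terms $z\ell$ and $z^2\ell$ follow by shifting $a$. So the local part equals
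\be
\frac{\mu^{2s}a\,q^a}{4\sin\pi s}\left[\frac{2q^2|\Sigma|}{\pi a(a+2)(a+4)}+\frac{c_1(a)\,\W}{128\pi}+\frac{c_2(a)\,\G}{32\pi}\right],
\ee
where
\begin{align}
c_1(a)&=-\frac4a-\frac{18}{2+a}+\frac{15}{4+a}+\frac{14}{2-a}-\frac{21}{4-a},\nn\\
c_2(a)&=-\frac{20}{3a}+\frac{10}{2+a}-\frac5{4+a}+\frac2{2-a}+\frac7{4-a}.
\end{align}
Both functions vanish at $a=1$, with $c_1'(1)=256/15$ and $c_2'(1)=128/15$. Expanding at $s=0$ we obtain, for every shape and every $0<\Om<\infty$,
\be
E_{\rm vac}(s)=\frac{\Om^3|\Sigma|}{240\pi^2}\left[\frac1s-2\ln\frac\Om{2\mu}+\frac{16}{15}\right]
-\frac\Om{30\pi^2}\,(\W+2\G)+\Er+O(s).
\label{main}
\ee
For the sphere, the finite terms without a logarithm are $4\Om^3R^2/(225\pi)$ and $-4\Om/(5\pi)$. They agree with the sums of the TE and TM terms obtained in \cite{BK} by a different method, since $\frac1{72}+\frac7{1800}=\frac4{225}$ and $\frac1{180}-\frac{29}{36}=-\frac45$.

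The first two terms in \eqref{main} have the form \eqref{class}. They are absorbed by
\be
\alpha^{\rm ren}=\alpha+\frac{\Om^3}{240\pi^2}\left[\frac1s-2\ln\frac\Om{2\mu}+\frac{16}{15}\right],\qquad
\beta^{\rm ren}=\beta-\frac\Om{15\pi^2},\qquad
\beta_G^{\rm ren}=\beta_G-\frac\Om{15\pi^2}.
\label{redef}
\ee
What remains of the vacuum energy is \eqref{Eren}, which does not depend on $\mu$.

The same classical energy suffices with a frequency damping factor $e^{-\delta\omega}$. In that scheme
\be
E_{\rm vac}(\delta)=-\frac\pa{\pa\delta}\,\frac\delta{4\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\,e^{-\delta^2/4t}K(t)
=|\Sigma|\left[\frac{48}{\pi\Om^2\delta^5}+\frac1{2\pi\delta^3}-\frac\Om{6\pi^2\delta^2}-\frac{\Om^3\ln\delta}{120\pi^2}\right]+O(1),
\ee
because a constant term in $K(t)$ does not contribute.

Next we verify the normalization condition. At $\Om=\infty$ the local part of $Z$ is a multiple of $z^{-3}$ and drops out of \eqref{Es}. Therefore \eqref{Eren}, taken at $\ep=0$, is the complete vacuum energy $E_{\rm cond}(\Sigma)$ of the ideally conducting shell. From \eqref{rem} we have
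\be
z^3\left|\Zr(z)-\Zr(z)|_{\ep=0}\right|\le C\min\left(\frac1{1+z},\ \frac\ep{\sqrt{1+z}}\right).
\ee
We insert this into \eqref{Eren} and divide the integral at $z=\Om^2$. The result is
\be
\left|\Er-E_{\rm cond}(\Sigma)\right|\le C\,\frac{1+\ln\Om}\Om\qquad(\Om\ge1).
\label{ideal}
\ee
So the single redefinition \eqref{redef} gives the correct limit for all shapes. On dimensional grounds, a further finite renormalization built from $\Om$ would add multiples of $\Om^3|\Sigma|$, $\Om\W$ and $\Om\G$, and these would destroy the limit. In this sense $\Er$ is unique. The bending term in \eqref{class} cannot be omitted, since $\W$ is not determined by the area and the topology.

For small $\Om$ the energy is governed by the operator $D=d^*d\,S|_{z=0}$ on $\sH_0^{-1/2}$. It is elliptic of first order, and it is positive in the scalar product given by the Coulomb energy. Its eigenvalues $\lambda_j$ give the nonretarded plasmon frequencies $\sqrt{\Om\lambda_j}$. Let $\zeta_D(s)$ be the analytic continuation of $\sum_j\lambda_j^{-s}$. In the Appendix we show that
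\be
\Er=\tfrac12\,\zeta_D(-\tfrac12)\sqrt\Om+o(\sqrt\Om)\qquad(\Om\to0).
\label{small}
\ee
For the sphere the eigenvalues are $(\nu^2-\frac14)/(2\nu R)$ with multiplicity $2\nu$, $l\ge1$. In terms of the Hurwitz zeta function this gives
\be
\Er\simeq\sqrt{\frac\Om{2R}}\ \sum_{n\ge0}\binom{1/2}n\left(-\frac14\right)^n\zeta_H\!\left(2n-\tfrac32,\tfrac32\right)\approx-0.0633\sqrt{\frac\Om R}\,.
\ee
The terms $n=0,1$ reproduce the expression in \cite{BK}, whose coefficient is quoted there as $-0.0598$. The terms $n\ge2$ are all negative. They belong to the part of the energy which was estimated there as $O(\Om)$, so \eqref{small} also corrects that coefficient.

\section{Conclusion}
We have shown that the renormalization scheme of \cite{BK} extends from the breathing sphere to all smooth closed shells, with the Canham--Helfrich energy as the classical model. In both regularizations considered, the ultraviolet divergences renormalize only the tension. The curvature enters the counterterms through a finite energy proportional to $\Om$, which lowers both bending moduli by the same amount.

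After these terms are absorbed, the vacuum energy interpolates between the zero-point energy of the nonretarded plasmons and that of the ideal conductor. Thus the energy of a conducting shell of any smooth shape is the limit of a renormalizable model with finite reflectivity.

The constants in our estimates depend on the surface, and we make no statement about edges or touching components. It would also be of interest to allow $\Om$ to vary along the shell, as it would under an inhomogeneous stretching.

\section{Appendix}
In this appendix we prove \eqref{trace}--\eqref{rem} and \eqref{small}. In the first three parts $0\le\ep\le1$. Any fixed $\Om>0$ is covered by a change of the unit of length.

\subsection{Estimates for the surface operators}
We use the weights
\be
\varrho=\sqrt{1+k^2+|z|},\qquad w=\frac\varrho{1+\ep\varrho},\qquad b=|z|+w\varrho ,
\ee
which obey $w\le\varrho$ and $|z|\le b\le2\varrho^2$. Let $m$ be a product of their powers. We denote by $\Psi(m)$ the families of pseudodifferential operators on $\Sigma$ whose symbols satisfy
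\be
|\pa_\bx^i\pa_k^ju(\bx,k)|\le C_{ij}\,m\,\varrho^{-|j|}
\ee
uniformly in $z$ and $\ep$. The three weights increase with $\varrho$ at most quadratically. So they are slowly varying and temperate for the metric $d\bx^2+dk^2/\varrho^2$, with uniform constants, and the standard calculus applies (\cite{H}, Secs.~18.4 and 18.5). It states that $\Psi(m)\Psi(m')\subset\Psi(mm')$ and that the composition series, truncated after $n$ orders, has a remainder of weight $mm'\varrho^{-n}$. Consequently an element of $\Psi(m)$ whose leading symbol is scalar and comparable to $m$ has a parametrix in $\Psi(1/m)$, with errors in $\Psi(\varrho^{-\infty})$.

Near any of its points, $\Sigma$ is the graph of a function $\psi$ over the tangent plane. The distance $r$ in space between two points of the graph is given by $r^2=h_{ab}(\bx-\by)^a(\bx-\by)^b$. Here $h_{ab}=\delta_{ab}+\overline{\pa_a\psi}\;\overline{\pa_b\psi}$, and the bar is the average over the segment from $\bx$ to $\by$. A linear change of variables in the formula for the plane gives
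\be
\frac{e^{-\xi r}}{4\pi r}=\int\frac{d^2k}{(2\pi)^2}\,\frac{e^{ik\cdot(\bx-\by)}}{2\sqrt{\det h}\,\sqrt{h^{ab}k_ak_b+z}}\,.
\label{ampl}
\ee
This is the kernel of $S$. The kernel of $V$ has the additional factor $\delta_{ab}+\pa_a\psi(\bx)\pa_b\psi(\by)$. Away from the diagonal both are smooth and decrease exponentially in $|\xi|$. Hence, for $|z|\ge1$,
\be
\pa_z^jS,\ \pa_z^jV\in\Psi(\varrho^{-1-2j}),
\label{SV}
\ee
and $S$ and $V$ have the scalar leading symbol $1/(2\kappa)$. For $|z|\le1$ the region $|k|<1$ in \eqref{ampl} gives a smooth kernel. Then \eqref{SV} holds with $z^j\pa_z^j$ in place of $\pa_z^j$, and for $j\ge1$ the bounds carry an extra factor $|z|^{1/2}$.

The leading symbols of $\ep+V$ and $P$ are
\be
\ep+\frac1{2\kappa}\qquad\text{and}\qquad z+\frac{k^2}{1+2\ep\kappa}=\frac{\kappa(\kappa+2\ep z)}{1+2\ep\kappa}.
\ee
The arguments of $1$, $\kappa$ and $z$ lie within an angle $3\pi/4$, so no cancellation occurs in $1+2\ep\kappa$ or in $\kappa+2\ep z$. For $k^2+|z|\ge1$ the moduli of the two symbols are therefore comparable to $1/w$ and to $b-|z|/(1+\ep\varrho)$. The latter is at least $b/2$, because $|z|/(1+\ep\varrho)\le\min(|z|,w\varrho)$. So both operators have uniform parametrices. For large $|z|$ a Neumann series gives
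\be
T\in\Psi(w),\qquad P^{-1}\in\Psi(1/b).
\label{inv}
\ee
This step does not use $\ep\le1$.

For bounded $z$ we first show invertibility. At fixed parameters the operators are elliptic with positive scalar principal symbols. So they have index zero and smooth null vectors. Let $J(p)$ be the Fourier transform of $\ga^*j$, with parts $J_\perp$ and $J_\parallel$ relative to $p$. Then
\be
\langle j,Vj\rangle=\int\frac{d^3p}{(2\pi)^3}\frac{|J|^2}{p^2+z},\qquad
\langle j,Mj\rangle=\int\frac{d^3p}{(2\pi)^3}\left[\frac{|J_\perp|^2}{p^2+z}+\frac{|J_\parallel|^2}z\right].
\ee
After multiplication by $e^{\frac i2\arg z}$, both have positive real part for $j\neq0$. Hence $\ep+V$ is injective, also at $z=0$, and $\ep+M$ is injective for $z\ne0$. If $P\sigma=0$ with $z\ne0$, then $j=TdS\sigma$ satisfies $z\sigma=-d^*j$ and $(\ep+M)j=0$. So $\sigma=0$.

Near $z=0$ we use $\tilde P=P+\Pi_0$, where $\Pi_0$ projects on the locally constant functions. The operators $P$ and $\tilde P$ preserve $\sH_0^r$ and coincide there. On the $N$-dimensional quotient they act as $z$ and $z+1$. A null vector $\sigma$ of $\tilde P$ therefore has zero mean and obeys $P\sigma=0$. At $z=0$ this gives $\langle dS\sigma,TdS\sigma\rangle=0$, so $S\sigma$ is locally constant. Then $\langle\sigma,S\sigma\rangle=0$ and $\sigma=0$. Thus $\tilde P$ is invertible for all $z$ in the sector, including $z=0$.

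Now let $X$ stand in turn for $\ep+V$, for $P$ with $|z|\ge1$, and for $\tilde P$ with $|z|\le1$, the parameters ranging over a compact set. On smooth functions, $X$ and $X^*$ depend continuously on the parameters. The parametrix gives $\|f\|_0\le C\|Xf\|_1+C\|f\|_{-1}$ in Sobolev norms. The last term can be dropped, since otherwise a normalized sequence would converge weakly to a nonzero null vector at a limit point of the parameters. Hence $X^{-1}$ differs from the parametrix by a uniformly smoothing operator. So \eqref{inv} holds for all $z$, with $\tilde P$ in place of $P$ for $|z|\le1$.

Finally we use $T'=-TV'T$ and $\pa_\ep T=-T^2$. The Leibniz rule gives $\pa_z^jT\in\Psi(w\varrho^{-2j})$, $\pa_z^jP\in\Psi(b^{1-j})$ and $\pa_z^jP^{-1}\in\Psi(b^{-1-j})$, and a derivative in $\ep$ costs one factor $w$. Therefore
\be
U\in\Psi(b^{-3}),\qquad\pa_\ep U\in\Psi(wb^{-3})\qquad(|z|\ge1).
\label{U}
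\ee
For $|z|\le1$ the same holds for $z^3\tilde U$, where $\tilde U$ is formed with $\tilde P$. Since $w\ge\frac12$, both weights are at most $C\varrho^{-3}$, and these operators are uniformly of trace class.

\subsection{The trace formula}
For $(f,\sigma_0)$ in $\mathcal K=L^2(\mathbb R^3,\mathbb C^3)\oplus\sH_0^{-1/2}$ we define
\be
\sigma=P^{-1}(\sigma_0-d^*T\ga gf),\qquad j=T(\ga gf+dS\sigma),\qquad A=gf-g\ga^*j+\nabla g\ga_0^*\sigma .
\ee
These definitions imply $\ga A=\ep j$ and $z\sigma+d^*j=\sigma_0$. With $\dv\ga^*j=-\ga_0^*d^*j$ and $\Delta g=zg-1$ we get
\be
\dv A+\ga_0^*\sigma=g\,(\dv f+\ga_0^*\sigma_0).
\label{gauss}
\ee
The space $\mathcal K$ is the direct sum of two closed subspaces. The first, $\mathcal K_1$, is defined by $\dv f+\ga_0^*\sigma_0=0$ and is a copy of $\mathcal H$. The second, $\mathcal K_2$, consists of the pairs $(f,0)$ with $f$ longitudinal. On $\mathcal K_1$, Eq.~\eqref{gauss} gives $A\in\mathcal H$ and $(\curl\curl+z)A=f-\ga^*j$. Since $j\in\sH^{1/2}$, this equation may be tested with any element of $H(\curl)$. Hence $A=(H_\Om+z)^{-1}f$, also for $\ep=0$.

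Consider the operator $Y(f,\sigma_0)=(A-gf,\sigma)$ on $\mathcal K$. The maps
\be
\ga g^{n+1}:L^2\to\sH^{3/2+2n},\qquad g^{n+1}\ga^*:\sH^{-3/2-2n}\to L^2,\qquad\nabla g^{n+1}\ga_0^*:\sH^{-1/2-2n}\to L^2
\ee
are bounded. The operators $\pa_z^nS$, $\pa_z^nT$ and $\pa_z^nP^{-1}$ have orders at most $-1-2n$, $1-2n$ and $-1-n$. Counting orders, we see that every term of $Y''$ factors through an embedding $\sH^{r+3}\subset\sH^r$, which is of trace class on a surface. For $|z|\ge1$ the trace norm grows at most polynomially.

By \eqref{gauss}, $Y$ maps $\mathcal K_2$ into $\mathcal K_1$, so its diagonal block on $\mathcal K_2$ vanishes. Its diagonal block on $\mathcal K_1$ is $(H_\Om+z)^{-1}-g\Pi_T$, because the $\mathcal K_1$ component of $(gf,0)$ is $(g\Pi_Tf,0)$. Therefore $Z$ exists and equals $\frac12\Tr Y''$. The Cauchy integral for the exponentials converges in trace norm and gives \eqref{K}.

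In the original decomposition of $\mathcal K$, the diagonal blocks of $Y$ are
\be
-g\ga^*T\ga g-(\nabla g\ga_0^*-g\ga^*TdS)P^{-1}d^*T\ga g\qquad\text{and}\qquad P^{-1}.
\ee
In each term of the second derivative we move the factor coming from $\ga g$ cyclically to the front. We then use $\ga g^2\ga^*=-V'$ and $\ga\nabla g^2\ga_0^*=-dS'$. Under $\Tr\pa_z^2$, the sum of the two blocks becomes $TV'$ together with
\be
P^{-1}\left(1+d^*TdS'-d^*TV'TdS\right)=P^{-1}P' .
\ee
Here the last operator is restricted to functions of zero mean. The quotient, on which $P=z$, would add $N/z^3$ to $Z$. This proves \eqref{trace}. In the same way, $Z=\Tr\tilde U-N/(z+1)^3$.

\subsection{The uniform expansion}
Let $|z|\ge1$. We evaluate the kernel of $U$ on the diagonal at the base point of the graph, where $\nabla\psi=0$ and $\pa_a\pa_b\psi=L_{ab}$. Taylor expansion of \eqref{ampl} and the composition series give the symbol of $U$ as $u_0+u_1+u_2+u_3+u^{\rm rem}$. Here $u_n$ is homogeneous of degree $-6-n$ in $(k,\xi,\Om)$, and by \eqref{U}
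\be
|u_n|\le Cb^{-3}\varrho^{-n},\qquad|u^{\rm rem}|\le Cb^{-3}\varrho^{-4}.
\label{un}
\ee
The derivatives in $\ep$ obey the same bounds with an additional factor $w\le\varrho$.

Each $u_n$ is a universal polynomial in the derivatives of $\psi$ of order at least two. By scaling, each of its monomials has $n$ more derivatives than factors $\psi$. The number of factors is even, because all kernels are even in $\psi$. After the matrix trace and the integration over $k$, the result is invariant under $O(2)$, so the number of derivatives is even too. Hence $u_1$ and $u_3$ do not contribute. The term $u_0$ gives a constant density. The term $u_2$ gives an invariant quadratic form in $L$, that is, a combination of $(\tr L)^2$ and $\det L$.

Integration over $\Sigma$ yields \eqref{exp}. Since $b\ge|z|$, the integrals $\int d^2k\,\varrho^{-4}$ and $\int d^2k\,\varrho^{-3}$ give \eqref{rem} for $|z|\ge1$.

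For $|z|\le1$, the estimates for $\tilde U$ show that $z^3Z$ and $z^3\pa_\ep Z$ are bounded. The integral $Z_n$ of $u_n$ obeys
\be
Z_n(z,\ep)=|z|^{-2-n/2}\,Z_n\big(z/|z|,\ \ep|z|^{1/2}\big).
\ee
By \eqref{un} at $|z|=1$, also $z^3Z_n$ and $z^3\pa_\ep Z_n$ are bounded for $n=0,2$. This completes the proof of \eqref{rem}.

At fixed $z$, the operator $U$ is uniformly of order $-3$, and it converges on smooth functions for $\ep\to0$. Dominated convergence in an eigenbasis of the Laplacian shows that $\Tr U$ is continuous at $\ep=0$. By \eqref{un} the $Z_n$ are continuous as well, and hence so is $\Zr$.

\subsection{Small plasma frequency}
Let $\Om\le1$, $z>0$ and $v=z/\Om$. We write $P=z+\Om D_z$ with $D_z=d^*(1+\Om V)^{-1}dS$. Since $V\ge0$, we have $(1+\Om V)^{-1}\in\Psi(1)$ and $z^j\pa_z^jD_z\in\Psi(\varrho)$, uniformly for $0\le\Om\le1$. We claim that
\be
|z^3\Zr|\le C\min(1,1/v).
\label{dom}
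\ee

First let $v\ge1$. For large $z$, \eqref{inv} is already known. For bounded $z$, the inequality $SP\ge zS$ bounds $zP^{-1}$ uniformly on $\sH^{-1/2}$. The parametrix argument, applied to $P/z$, then gives \eqref{inv} again. From
\be
P^{-1}P'-\frac1z=\Om P^{-1}\left(D_z'-\frac{D_z}z\right)
\ee
and $T\in\Psi(\Om)$ it follows that $z^3U-(0\oplus1)\in\Psi(\varrho/v)$. The identity operator contributes only to $u_0$, so $|z^3u^{\rm rem}|\le C\varrho^{-3}/v$. The integral of this bound is $O(1/v)$.

For $z<1$ we use this expansion only in $|k|\ge1$. In the disk $|k|<1$, the full symbol of $z^3U-(0\oplus1)$ is $O(1/v)$. By homogeneity, its terms with $n=0,2$ are $O(\kappa^{1-n}/v)$, which is integrable uniformly in $z$. So the disk also contributes $O(1/v)$.

Now let $v$ range over a compact subset of $[0,\infty)$. The operators $v+D_z+\Pi_0$ form a compact family of invertible elliptic operators of first order, including the values $z=0$ and $\Om=0$. For $j\ge1$ we have $z^j\pa_z^jD_z=O(\sqrt z)$ in $\Psi(\varrho^{1-2j})$. Hence $z^3Z$ is bounded, and for $\Om\to0$ at fixed $v$ it tends to $v^3\Tr(v+D)^{-3}$. By \eqref{phi0}, \eqref{phi1} and \eqref{phi2}, $z^3(Z-\Zr)$ is bounded too, and it tends to $C_1v^2+C_2$ with certain constants. This completes the proof of \eqref{dom}.

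Dominated convergence in \eqref{Eren} now gives
\be
\lim_{\Om\to0}\frac{\Er}{\sqrt\Om}=-\frac4{15\pi}\int_0^\infty\frac{dv}{\sqrt v}\left[v^3\Tr(v+D)^{-3}-C_1v^2-C_2\right].
\label{lim}
\ee
For $2<\Re s<3$ we have
\be
\zeta_D(s)=\frac2{\Gamma(s)\Gamma(3-s)}\int_0^\infty dv\,v^{2-s}\Tr(v+D)^{-3}.
\ee
By \eqref{dom}, the bracket in \eqref{lim} is $O(1/v)$ for large $v$. The continuation of $\zeta_D$ to $-1<\Re s<0$ therefore amounts to subtracting the same two powers. So the right side of \eqref{lim} equals $\frac12\zeta_D(-\frac12)$, which proves \eqref{small}.

\begin{thebibliography}{99}

\bibitem{AS}
M.~Abramowitz and I.~A. Stegun.
\newblock {\em Handbook of Mathematical Functions}, Sec.~9.7.
\newblock Dover, New York, 1970.

\bibitem{BD}
R.~Balian and B.~Duplantier.
\newblock Electromagnetic waves near perfect conductors. II. Casimir effect.
\newblock {\em Ann. Phys.}, 112:165, 1978.

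\bibitem{Barton}
G.~Barton.
\newblock Casimir energies of spherical plasma shells.
\newblock {\em J. Phys. A}, 37:1011, 2004.

\bibitem{BLL}
J.~Behrndt, M.~Langer, and V.~Lotoreichik.
\newblock Trace formulae for Schr\"odinger operators with singular interactions.
\newblock arXiv:1512.06551.

\bibitem{BGH}
F.~Bernasconi, G.~M. Graf, and D.~Hasler.
\newblock The heat kernel expansion for the electromagnetic field in a cavity.
\newblock {\em Ann. Henri Poincar\'e}, 4:1001, 2003. arXiv:math-ph/0302035.

\bibitem{BK}
M.~Bordag and N.~Khusnutdinov.
\newblock On the vacuum energy of a spherical plasma shell.
\newblock {\em Phys. Rev. D}, 77:085026, 2008. arXiv:0801.2062.

\bibitem{BKi}
M.~Bordag and K.~Kirsten.
\newblock On the entropy of a spherical plasma shell.
\newblock arXiv:1805.11241.

\bibitem{BPN}
M.~Bordag, I.~G. Pirozhenko, and V.~V. Nesterenko.
\newblock Spectral analysis of a flat plasma sheet model.
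\newblock {\em J. Phys. A}, 38:11027, 2005.

\bibitem{BV}
M.~Bordag and D.~V. Vassilevich.
\newblock Heat kernel expansion for semitransparent boundaries.
\newblock {\em J. Phys. A}, 32:8247, 1999.

\bibitem{Boyer}
T.~H. Boyer.
\newblock Quantum electromagnetic zero-point energy of a conducting spherical shell and the Casimir model for a charged particle.
\newblock {\em Phys. Rev.}, 174:1764, 1968.

\bibitem{DH}
D.~S. Dean and R.~R. Horgan.
\newblock Some observations on the renormalization of membrane rigidity by long-range interactions.
\newblock arXiv:cond-mat/0510180.

\bibitem{Gilkey}
P.~B. Gilkey.
\newblock {\em Invariance Theory, the Heat Equation, and the Atiyah--Singer Index Theorem}.
\newblock CRC Press, Boca Raton, 1995.

\bibitem{Helfrich}
W.~Helfrich.
\newblock Elastic properties of lipid bilayers: theory and possible experiments.
\newblock {\em Z. Naturforsch. C}, 28:693, 1973.

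\bibitem{H}
L.~H\"ormander.
\newblock {\em The Analysis of Linear Partial Differential Operators III}.
\newblock Springer, Berlin, 1985.

\bibitem{PMSB}
P.~Parashar, K.~A. Milton, K.~V. Shajesh, and I.~Brevik.
\newblock Electromagnetic $\delta$-function sphere.
\newblock arXiv:1708.01222.

\bibitem{V}
D.~V. Vassilevich.
\newblock Divergences in the vacuum energy for frequency-dependent interactions.
\newblock arXiv:0901.0337.

\end{thebibliography}
\end{document}
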